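# The Speed of Joint Empirical Coordination over a Noisy Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-causal encoder and a strictly causal decoder, linked by a memoryless channel, try to bring the empirical distribution of their symbols close to a target. Le Treust characterized the targets that can be approached. We determine how fast this can be done. After $n$ stages, the expected total variation distance to any achievable target can be made $O(n^{-1/3}(\log n)^{-2/3})$. For targets of full support it can be made $O((\log n/n)^{2/5})$, and $O(n^{-2/5})$ if distinct actions go with distinct output distributions. All three orders are optimal, including the logarithmic factors. The last one is exact on a relatively open part of the boundary of the achievable region.

## I. Introduction

Two devices that coordinate their actions through a noisy link have only a finite number of stages in which to do so. The main theorem of Le Treust [1] identifies the joint distributions of source, channel input, channel output and action that they can approach when the decoder sees only past outputs. It states no speed of convergence. We ask how far from the target the best code of length $n$ must remain.

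Two costs compete. Decoding a block of length $m$ wastes about $\sqrt m$ bits, because the encoder does not see the noise. Long blocks reduce this waste, but the decoder must then hold much information about the future source. We call this information the *reserve*. We proceed in two steps. First, we show how to build the reserve cheaply. Second, we show that no code escapes the trade-off.

The model goes back to Gossner, Hernández and Neyman [2] for a perfect channel. It was developed in [3], [4] and, for noisy channels, in [1], [5]. These characterizations are asymptotic. Massicot, Cervia and Le Treust [6] obtain second-order rates for empirical coordination over a noiseless link with a non-causal decoder. Lee, Tan and Khisti [7] study streaming with a fixed decoding delay. The closest converse is due to Kochman, Ordentlich and Polyanskiy [8]. For a binary source and channel with bandwidth expansion and a non-causal decoder, they prove that the excess distortion is $\Omega(n^{-1/2})$. We borrow their idea of testing a code on a channel perturbed within its typical fluctuations. To our knowledge, no optimal speed was known for the model of [1] over a noisy channel.

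In this paper, we prove upper bounds for every source, channel and achievable target, and we show that each is attained. On the boundary of the region, convergence can be polynomially slower than $n^{-1/2}$. The lower bounds cover explicit families of targets, not every target.

Sec. II presents the model, Sec. III the results and an example, and Sec. IV the remaining questions. The proofs are in App. A–F.

## II. System model

All alphabets are finite and logarithms are natural. The source is i.i.d. with law $P(u)>0$. The channel $T(y|x)$ has rows $T_x$ and capacity $\mathsf C$. We write $\|\cdot\|$ for total variation, $h_b$ for binary entropy, and $\operatorname{err}(A|B)$ for the least probability of error in guessing $A$ from $B$. The positive constants $c,C$ may change from line to line. They do not depend on the length or on the code.

A code consists of maps $X^n=f(U^n)$ and $V_t=g_t(Y^{t-1})$. The empirical distribution of $(U^n,X^n,Y^n,V^n)$ is denoted by $Q^n$. A *target* is a law $Q=P(u)Q(x,v|u)T(y|x)$. An *extension* of $Q$ is a law $R=Q(u,x,y,v)R(w|u,x,v)$ with $W$ finite. Put
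$$J(R)=I(W;Y|V)-I(U;V,W),\qquad \Delta(Q)=\max_R J(R).$$

**Definition II.1.** The *coordination error* is $\varepsilon_n(Q)=\min\mathbb E\|Q^n-Q\|$, the minimum being over codes of length $n$.

The main theorem of [1] states that $\varepsilon_n(Q)\to0$ if and only if $\Delta(Q)\ge0$. That paper also shows that the maximum is attained, that $\Delta$ is concave, and that $\Delta(Q)=I(X;Y)-I(U;V)$ for a *product target* $Q(u,v)Q(x)T(y|x)$.

## III. Main results

### A. Achievable speeds

**Theorem III.1.** Let $\Delta(Q)\ge0$. Below, $v$ ranges over the actions with $Q(v)>0$.

1. Always, $\varepsilon_n(Q)=O\big(n^{-1/3}(\log n)^{-2/3}\big)$.
2. If $Q(u|v)>0$ for all $u,v$, then $\varepsilon_n(Q)=O\big((\log n/n)^{2/5}\big)$.
3. If, in addition, the output laws $Q(y|v)$ are distinct for distinct $v$, then $\varepsilon_n(Q)=O(n^{-2/5})$.
4. If $\Delta(Q)>0$ or $I(U;V)=0$, then $\varepsilon_n(Q)=O(n^{-1/2})$.

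The proof is in App. A and B. Part 4 is optimal whenever $|\mathcal U|\ge2$, because of the fluctuations of the source.

*Proof ideas:*

- The first half of the code aims slightly inside the region and the second half slightly outside. A deviation of size $\nu$ builds a reserve of order $\nu n$ but costs only $\nu^2n$.
- The blocks grow and shrink with the reserve, which wastes about $\sqrt{n/\nu}$ bits. Balancing the two costs gives the exponent $2/5$.
- In part 3, the outputs reveal the intended actions. The decoder can then recover from a decoding failure, and no safety margin is needed.

### B. Optimality

Uncoded transmission can be exactly optimal [9], so a converse must exclude certain coincidences between source and channel.

**Definition III.2.** Positive kernels $K(u|v)$ and $T(y|x)$ are *matched* if there exist $v\ne v'$, outputs $y,y'$, a map $\xi:\mathcal U\to\mathcal X$ and a constant $\chi>0$ such that
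$$\frac{K(u|v')}{K(u|v)}=\chi\,\frac{T(y'|\xi(u))}{T(y|\xi(u))}\qquad\text{for all }u.$$

For a given $T$ and $|\mathcal U|\ge2$, the matched kernels lie in finitely many hypersurfaces.

**Theorem III.3.** Suppose that $|\mathcal X|\ge2$ and that $T$ has positive entries and linearly independent rows.

1. Let $H(U)=\mathsf C$, and let $Q$ be the product target with $V=U$ and a capacity-achieving input. Then
$$\varepsilon_n(Q)=\Theta\big(n^{-1/3}(\log n)^{-2/3}\big).$$
2. Let $Q^\circ$ be a product target of full support with $I(U;V)=I(X;Y)$. Suppose that the rows of $K^\circ(u|v)=Q^\circ(u|v)$ are linearly independent and that $K^\circ$ is not matched with $T$. Then every target $Q$ close enough to $Q^\circ$ with $\Delta(Q)=0$ satisfies $\varepsilon_n(Q)=\Omega(n^{-2/5})$. Moreover,
$$\varepsilon_n(Q)=\begin{cases}\Theta\big((\log n/n)^{2/5}\big)&\text{if $V$ and $Y$ are independent under }Q,\\[2pt] \Theta(n^{-2/5})&\text{if the output laws $Q(y|v)$ are distinct.}\end{cases}$$

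The lower bounds hold even for $\min\|\mathbb EQ^n-Q\|$.

The upper bounds follow from Theorem III.1. The lower bounds are proved in App. C–F.

*Proof ideas:*

- A code that stays close to the target holds a small reserve.
- On a window longer than the reserve, a nearly optimal code must let the decoder recover most channel inputs. This remains true when a few outputs are corrupted.
- The corrupted outputs can then be predicted from the others, so they were wasted. This is in the spirit of the area theorem [10].

**Remark III.4.** Both cases of part 2 occur. The first contains $Q^\circ$. For the second, scale $Q^\circ(u,v)-P(u)Q^\circ(v)$ by a factor near $1$, which makes $\Delta$ take both signs. Then replace $Q^\circ(x)$ by distinct nearby laws $Q(x|v)$. Since $\Delta$ is continuous at targets of full support, some factor gives $\Delta=0$.

### C. Source distortion and channel cost

Consider the example of [1, Sec. IV-C] with a uniform binary source and a binary symmetric channel of parameter $p\in(0,1/2)$. The input is Bernoulli$(\alpha)$ with $0<\alpha<1$, and $V$ differs from $U$ with probability $\beta<1/2$. The boundary is
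$$h_b\big(\alpha(1-p)+(1-\alpha)p\big)-h_b(p)=\log2-h_b(\beta).$$
The kernels are matched exactly when $\beta=p$, that is, when $\alpha=1/2$. Hence $\varepsilon_n=\Theta((\log n/n)^{2/5})$ for every $\alpha\ne1/2$.

At $\alpha=1/2$, the code $X_t=U_{t+1}$, $V_{t+1}=Y_t$ gives $\varepsilon_n=\Theta(n^{-1/2})$. The hypothesis on matching therefore cannot be dropped.

## IV. Conclusion

We have determined the worst-case speed of convergence in the theorem of [1], both over all targets and over targets of full support. We have also found the exact order on an open part of the boundary. We have not determined the leading constants, or the order at every boundary target. In particular, Theorem III.3 does not settle the coordination game of [2] over a noisy channel.

## Appendix A. A block-Markov code with a reserve

We use the Poisson matching lemma of Li and Anantharam [11]. Attach independent unit exponential *clocks* $E_z$ to the points of a finite set. A law $p$ orders the points by increasing $E_z/p(z)$ and *selects* the first one, $Z_p$.

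**Lemma 1** ([11]). The point $Z_p$ has law $p$. Its rank $\Upsilon$ in the order of another law $p'$ satisfies $\mathbb E[\Upsilon-1\mid Z_p=z]\le p(z)/p'(z)$.

Split the $n$ stages into consecutive blocks $k=0,1,\dots$ of lengths $m_k$. Assign to them extensions $R_k$ on fixed alphabets, with $V$ constant under $R_0$. Put $J_k=J(R_k)$ and
$$G_k=J_k+I_k(U;V)=I_k(W;Y|V)-I_k(W;U|V).$$
Let $Q'$ be the marginal of $\sum_k m_kR_k/n$ on $(U,X,Y,V)$.

**Lemma 2.** Suppose that all $G_k\ge0$ and that
$$\sum_{j<k}m_jJ_j\ \ge\ m_k\log|\mathcal U|+2\sum_{j\le k}(r_j+1)\qquad(k\ge1).\tag{1}$$

1. If $r_k=\kappa(\sqrt{m_k\log n}+\log n)$, with $\kappa$ a large constant depending only on the alphabets, then $\varepsilon_n(Q')\le Cn^{-1/2}$.
2. If $r_k=0$, and in each block the laws $R_k(y|v)$ with $R_k(v)>0$ are at mutual distance at least $d$, then
$$\varepsilon_n(Q')\le Cn^{-1/2}+\frac{C}{d^2n}\Big(\Big|\sum_k m_kJ_k\Big|+\sum_k\sqrt{m_k}\Big).$$

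*Proof.* Bold letters denote the sequences of one block, and $R_k$ also denotes the corresponding product law. The devices share an independent family of clocks for each selection. Let $\mathcal E$ denote all the clocks. Put
$$\ell_k=\Big\lceil\frac{m_kI_k(U;V)+r_k}{\log2}\Big\rceil,\qquad p_k=\max\Big\{0,\Big\lfloor\frac{m_kG_k-r_k}{\log2}\Big\rfloor\Big\}.$$

*Encoding.* For $k\ge1$, the encoder selects a pair $(\mathbf V_k,D_k)$, with $D_k\in\{0,1\}^{\ell_k}$, using the law $R_k(\mathbf v|\mathbf U_k)2^{-\ell_k}$. It concatenates $D_1,D_2,\dots$, pads with zeros, and cuts the result into messages $M_0,M_1,\dots$ of $p_0,p_1,\dots$ bits. By (1), $D_k$ is contained in $M_0,\dots,M_{k-1}$.

The encoder then selects $(\mathbf W_k,M_k)$ among the pairs $(\mathbf w,\mu)$, using the law $R_k(\mathbf w|\mathbf U_k,\mathbf V_k)\mathbb 1\{\mu=M_k\}$. It draws $\mathbf X_k$ from $R_k(\mathbf x|\mathbf U_k,\mathbf W_k,\mathbf V_k)$ with private randomness.

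The tuples $(U_t,X_t,W_t,Y_t,V_t)$ are independent, with law $R_k$ in block $k$. After dropping $W$, their empirical distribution is at expected distance $O(n^{-1/2})$ from $Q'$. Here $V_t$ is the planned action, so it remains to count the stages at which the decoder misses it. All shared and private randomness can afterwards be fixed by averaging.

*Ranks.* Rank $(\mathbf V_k,D_k)$ by the law $R_k(\mathbf v)\mathbb 1\{\cdot=D_k\}$, and rank $(\mathbf W_k,M_k)$ by the law $R_k(\mathbf w|\mathbf Y_k,\mathbf V_k)2^{-p_k}$. Given its inputs, each selection affects the ranking law only through the selected point. Lemma 1 therefore applies conditionally, with ratios
$$2^{-\ell_k}\frac{R_k(\mathbf V_k|\mathbf U_k)}{R_k(\mathbf V_k)}\qquad\text{and}\qquad 2^{p_k}\frac{R_k(\mathbf W_k|\mathbf U_k,\mathbf V_k)}{R_k(\mathbf W_k|\mathbf Y_k,\mathbf V_k)}.$$
The logarithm of each ratio is a constant plus a sum of $m_k$ i.i.d. terms. Its mean is at most $-r_k$, except for the second ratio when $m_kG_k<r_k$. In that case $M_k$ is empty and need not be decoded.

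Each term is a signed sum of at most four variables $-\log\pi(Z)$, where $Z\sim\pi$ on a fixed alphabet $\mathcal Z$. Since $\mathbb E\,\pi(Z)^{-1/2}\le|\mathcal Z|^{1/2}$, the terms are uniformly sub-exponential.

*Part 1.* By Bernstein's inequality, each rank that is needed exceeds $1$ with probability at most $n^{-3}$. The decoder takes the first-ranked points, block after block. With probability $1-O(n^{-2})$, it plays every planned action.

*Part 2.* We have $H(\Upsilon)\le2\,\mathbb E\log\Upsilon+1$. By Jensen's inequality, this is at most $C\sqrt{m_k}$ for both ranks. Hence
$$H(\mathbf V_k|D_k,\mathcal E)+H(\mathbf W_k,M_k|\mathbf Y_k,\mathbf V_k,\mathcal E)\le C\sqrt{m_k}.$$
Put $F_t=(Y^{t-1},\mathcal E)$, $\Sigma=\sum_tH(Y_t|F_t,V_t)$ and $\Xi=C\sum_k\sqrt{m_k}$. Apply the chain rule in the order $\mathbf V_k$, $\mathbf Y_k$, $(\mathbf W_k,M_k)$, for $k=0,1,\dots$. This gives
$$H(Y^n|\mathcal E)\le H(Y^n,V^n,W^n|\mathcal E)\le\Sigma+\Xi.$$
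On the other hand,
$$\begin{aligned}H(Y^n,V^n,W^n|\mathcal E)&\ge\sum_t\big[H(U_t)+H(Y_t|U_t,V_t,W_t)-H(U_t|Y_t,V_t,W_t)\big]\\&=\sum_tH(Y_t|V_t)-\sum_km_kJ_k.\end{aligned}$$
Combining these bounds yields
$$\sum_t\big[I(V_t;Y_t|F_t)+I(F_t;Y_t|V_t)\big]=H(Y^n|\mathcal E)+\sum_tH(Y_t|V_t)-2\Sigma\le\sum_km_kJ_k+2\Xi.\tag{2}$$
At stage $t$ of block $k$, the decoder plays the action $v$ whose law $R_k(y|v)$ is closest to $\mathbb P_{Y_t|F_t}$. It errs only if $\|\mathbb P_{Y_t|F_t}-R_k(\cdot|V_t)\|\ge d/2$. Compare both laws with $\mathbb P_{Y_t|F_t,V_t}$ and apply Pinsker's inequality. The error probability is at most $C/d^2$ times the $t$-th term on the left of (2). ∎

## Appendix B. Proof of Theorem III.1

If $I(U;V)=0$, the devices agree on an i.i.d. sequence $V^n$ and the encoder draws $X_t$ from $Q(x|U_t,V_t)$. This gives $\varepsilon_n=O(n^{-1/2})$.

Assume from now on that $I(U;V)>0$, so that $\mathsf C>0$. Let $R$ be an optimal extension of $Q$. In block $0$, take $V$ constant and $W=X$ capacity-achieving and independent of $U$, so that $J_0=\mathsf C$. Below, $A$ is a large integer and the last block of a phase may be shorter than the others.

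### A. Positive information constraint

If $\Delta(Q)>0$, take $m_0=A\lceil\sqrt n\rceil$, followed by blocks of length $\lceil\sqrt n\rceil$ with law $R$. Condition (1) holds for large $n$, and Lemma 2.1 proves part 4. From now on, $\Delta(Q)=0$.

### B. Parts 2 and 3

We first find a target $Q^*$, supported within the support of $Q$, with $\Delta(Q^*)>0$. Call $x$ *allowed* at $(u,v)$ if $Q(u,x,v)>0$.

Suppose that, at every $(u,v)$, all allowed inputs have the same row of $T$. Then $W-(U,V)-Y$ is a Markov chain and $\Delta(Q)\le-I(U;V)<0$, a contradiction. So two inputs with different rows are allowed at some $(u_0,v_0)$.

Take $V=v_0$ and a fair bit $W$ independent of $U$. When $U=u_0$, let $W$ choose between these two inputs. For each other $u$, use a fixed allowed input, which exists because $Q(u|v_0)>0$. Then $J=I(W;Y)>0$, and this defines $Q^*$.

For small $|\nu|$, the target $Q_\nu=Q+\nu(Q^*-Q)$ has the same support as $Q$. Extend it by the fixed kernel $R(w|u,x,v)$, and let $j(\nu)$ be the resulting value of $J$. The function $j$ is smooth near $0$ and $j(0)=0$. For $\nu<0$, concavity gives $j(\nu)\le\Delta(Q_\nu)\le\nu\Delta(Q^*)$. Hence $\mu=j'(0)>0$, and for small $\nu>0$,
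$$j(\nu)\ge\mu\nu/2,\qquad |j(\nu)+j(-\nu)|\le C\nu^2.$$

Let $\Lambda=\log n$ in part 2 and $\Lambda=1$ in part 3. Put
$$\nu=(\Lambda/n)^{1/5},\quad m_*=\lceil\nu^2n\rceil,\quad\rho=\frac{\mu\nu}{2\log|\mathcal U|},\quad n'=\Big\lfloor\frac{n-Am_*}2\Big\rfloor,\quad m_0=n-2n'.$$
With $t_k=m_1+\dots+m_k$, define $m_k=\min\{m_*+\lfloor\rho t_{k-1}\rfloor,\ n'-t_{k-1}\}$ until $t_k=n'$. Use these blocks with $Q_\nu$, then blocks of the same lengths in reverse order with $Q_{-\nu}$. All $G_k$ are positive for large $n$, and $\|Q'-Q\|\le m_0/n=O(\nu^2)$.

Except for the last growing block, $2m_k\ge\rho t_k$, so that $\sqrt{m_k}\le C\rho^{-1/2}(\sqrt{t_k}-\sqrt{t_{k-1}})$. Summing over all blocks gives
$$\sum_k\sqrt{m_k}\le C\sqrt{n/\nu}.$$
There are $O(\nu^{-2})$ blocks and $\sqrt{\Lambda n/\nu}=\nu^2n$. Hence $\sum_k(r_k+1)\le Cm_*$ in both parts, with $C$ independent of $A$.

Before either block of length $m_k$, the left side of (1) is at least
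$$m_0\mathsf C+\tfrac12\mu\nu t_{k-1}-C\nu^2n\ \ge\ m_k\log|\mathcal U|+(A\mathsf C-C)m_*.$$
So (1) holds for large $A$. Since $|\sum_km_kJ_k|=O(\nu^2n)$, the two parts of Lemma 2 give $\varepsilon_n(Q)=O(\nu^2)$ in parts 2 and 3 respectively.

### C. Part 1

It remains to treat the case $Q(v_0)>0=Q(u_0,v_0)$ for some $u_0,v_0$. Put
$$R_\epsilon=(1-\epsilon)R+\epsilon\,P(u)R(x,w,y,v).$$
The law of $(W,Y,V)$ is unchanged. The law of $(U,V,W)$ gains an atom of mass proportional to $\epsilon$, and its old atoms change by $O(\epsilon)$. Hence $J(R_\epsilon)\ge c\,\epsilon\log(1/\epsilon)$ for small $\epsilon$.

Take $\epsilon=n^{-1/10}$, $m_*=\lceil\sqrt n\rceil$, $m_0=Am_*$ and $M=\lceil n^{2/3}(\log n)^{1/3}\rceil$. After block $0$, use two phases.

- The first has $\lceil AM/(\epsilon m_*\log n)\rceil$ blocks of length $m_*$ with law $R_\epsilon$. It lasts $o(n)$ stages. Each block has $m_*J_k-2(r_k+1)\ge c\,\epsilon m_*\log n$, for a total of at least $cAM$.
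- The second fills the remaining time with blocks of length $M$ and law $R$. Their values $r_k+1$ sum to $O(n\sqrt{\log n/M})=O(M)$.

Thus (1) holds for large $A$, and $\|Q'-Q\|=O(M/(n\log n))$. Lemma 2.1 completes the proof. ∎

## Appendix C. Nearly optimal codes reveal the channel input

From now on, $T$ is as in Theorem III.3. In this appendix, $T'$ is a channel close enough to $T$ that its entries exceed a fixed $t_0>0$ and its rows are at mutual distance at least a fixed $d>0$. Put $c_1=d^2/2$.

We consider finite random variables $Z,\mathbf U,\mathbf X,\mathbf Y,\mathbf V$, where the sequences have length $m$. Given $(Z,\mathbf U,\mathbf X)$, the sequence $\mathbf Y$ is the output of $T'$ with input $\mathbf X$. The sequence $\mathbf V$ is a function $V_i=g_i(Z,\mathbf Y)$.

**Lemma 3.**

1. For one use of $T'$ and a Markov chain $A-X-Y$, we have $c_1\operatorname{err}(X|A)\le I(X;Y|A)$. Consequently, $c_1\sum_j\operatorname{err}(X_j|A,\mathbf Y)\le I(\mathbf X;\mathbf Y|A)$ whenever $A-\mathbf X-\mathbf Y$.
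2. We have $c_1\sum_j\operatorname{err}(X_j|Z,\mathbf Y)\le I(\mathbf X;\mathbf Y|Z,\mathbf V)+H(\mathbf V|Z,\mathbf X)$.

*Proof.* For an input law $\mu$, Pinsker's inequality gives
$$I(X;Y)\ge\tfrac12\sum_{x,x'}\mu(x)\mu(x')\|T'_x-T'_{x'}\|^2\ge c_1(1-\max_x\mu(x)).$$
Conditioning and the chain rule give part 1.

For part 2, condition on $Z$ throughout. Let $\mathbf X'$ be a conditionally independent copy of $\mathbf X$ given $\mathbf Y$. Since $I(\mathbf X;\mathbf X')\ge I(\mathbf X;\mathbf V)-H(\mathbf V|\mathbf X')$,
$$I(\mathbf X';\mathbf Y|\mathbf X)=I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf X')\le I(\mathbf X;\mathbf Y|\mathbf V)+H(\mathbf V|\mathbf X).$$
The left side is at least $\sum_jI(X_j';Y_j|X_j)$. The law $\nu$ of $Y_j$ given $(X_j,X'_j)$ is symmetric in the pair, and the pair is exchangeable. The $j$-th term therefore equals
$$\tfrac12\,\mathbb E\big[D(\nu\|T'_{X_j})+D(\nu\|T'_{X_j'})\big]\ge c_1\mathbb P(X_j\ne X_j')\ge c_1\operatorname{err}(X_j|\mathbf Y).\qquad∎$$

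For a set $B$ of coordinates, $\mathbf Y^B$ is obtained by redrawing the outputs in $B$ independently from the channel. A *$\theta$-random set* contains each coordinate independently with probability $\theta$.

We need the Majority is Stablest theorem of Mossel, O'Donnell and Oleszkiewicz [12, Theorem 4.4]. Let $\mathbf Y$ have independent coordinates whose atoms have probability at least $t_0$. Let $f$ take values in $\{0,1\}$ and satisfy $\mathbb P(f(\mathbf Y)\ne f(\mathbf Y^{\{j\}}))\le\tau$ for every $j$. For a $\theta$-random set $B$, the theorem states that
$$\mathbb E[f(\mathbf Y)f(\mathbf Y^B)]\le\mathbb P(N_1\le z,N_2\le z)+o_\tau(1).$$
Here $N_1,N_2$ are standard Gaussians with correlation $1-\theta$, the threshold satisfies $\mathbb P(N_1\le z)=\mathbb Ef$, and the last term tends to $0$ with $\tau$ for fixed $\theta$ and $t_0$.

For bounded $z$, we have $\mathbb P(N_1\le z<N_2)\ge c\sqrt\theta$. So if $\alpha/2\le\mathbb Ef\le1-\alpha/2$, $\theta\le1/2$, and $\tau$ is small enough in terms of $\alpha$ and $\theta$, then
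$$\mathbb P(f(\mathbf Y)\ne f(\mathbf Y^B))\ge c_\alpha\sqrt\theta.\tag{3}$$

**Lemma 4.** Let $K(u|v)$ be positive and not matched with $T$. Define the *defect*
$$\mathcal D=\sum_i\mathbb E[-\log K(U_i|V_i)]-H(\mathbf U|Z)+I(\mathbf X;\mathbf Y|Z).$$
For every $\alpha>0$ there is $\eta>0$, independent of $m$, such that $\max_x\|T'_x-T_x\|\le\eta$ and $\mathcal D\le\eta m$ imply
$$\sum_j\operatorname{err}(X_j|Z,\mathbf Y)\le\alpha m.$$

*Proof.* Write $K_v=K(\cdot|v)$. These laws are distinct, since $K$ is not matched with $T$. The defect is a sum of two nonnegative terms:
$$\mathcal D=\mathbb E\,D\Big(\mathbb P_{\mathbf U|Z,\mathbf Y}\Big\|\prod_iK_{V_i}\Big)+I(\mathbf X;\mathbf Y|Z,\mathbf U).\tag{4}$$
Data processing also gives $I(\mathbf X;\mathbf Y|Z,\mathbf V)\le\mathcal D$. By Lemma 3.2 and Fano's inequality, it suffices to prove that $\sum_i\operatorname{err}(V_i|Z,\mathbf X)\le\alpha m$ for any given small $\alpha$. Suppose that this fails. We choose constants in the order $\theta,\tau,N,\sigma,\eta$.

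*Step 1: redrawing few outputs changes few actions.* Let $B$ be either an independent random set or a function of $(Z,\mathbf X)$. Put $V_i^B=g_i(Z,\mathbf Y^B)$. The triples $(Z,\mathbf U,\mathbf Y)$ and $(Z,\mathbf U,\mathbf Y^B)$ have the same law.

Bound $H(\mathbf U|Z,\mathbf Y,\mathbf Y^B)$ by the cross-entropy with the product of the laws proportional to $(K_{V_i}K_{V_i^B})^{1/2}$. Their normalizing constants are at most $e^{-c}$ when $V_i\ne V_i^B$, and equal $1$ otherwise. By (4),
$$c\sum_i\mathbb P(V_i\ne V_i^B)\le\mathcal D+I(\mathbf U;\mathbf Y^B|Z,\mathbf Y)\le\eta m+I(\mathbf U;B|Z,\mathbf Y)+\mathbb E|B|\log|\mathcal Y|.\tag{5}$$

*Step 2: many actions depend on a single output.* Choose $i$ uniformly and condition on $\omega=(Z,\mathbf X)$. With probability at least $\alpha/2$ over $(i,\omega)$, the most likely value of $V_i$ has conditional probability at most $1-\alpha/2$. Let $f_i$ be the indicator of this value.

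For a $\theta$-random $B$ and $\eta\le\theta$, inequality (5) bounds the mean of $\mathbb P(V_i\ne V_i^B|\omega)$ by $C\theta$. For small $\theta$, this conditional probability therefore reaches $c_\alpha\sqrt\theta$ with probability at most $\alpha/4$. By (3), on average at least $\alpha m/4$ indices $i$ have a coordinate $j_i=j_i(\omega)$ with
$$\mathbb P\big(f_i(\mathbf Y)\ne f_i(\mathbf Y^{\{j_i\}})\,\big|\,\omega\big)>\tau.$$

Let $B(\omega)$ be the set of coordinates chosen by more than $N$ indices. Then $|B|\le m/N$ and $H(B)\le mh_b(1/N)$. Redrawing a set that contains $j_i$ changes $f_i$ with probability at least $\tau$, because $\mathbb P(f_i(\mathbf Y)\ne f_i(\mathbf Y^B)|\omega)$ is twice the mean conditional variance given the other coordinates.

For large $N$ and small $\eta$, (5) shows that on average at most $\alpha m/8$ indices have $j_i\in B$. Discard them. The remaining set $\mathcal I(\omega)$ has mean size at least $\alpha m/8$ and uses each coordinate at most $N$ times.

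*Step 3: choosing these outputs without seeing the source.* Let $\mathbf X^\circ$ be a conditionally independent copy of $\mathbf X$ given $(Z,\mathbf Y)$. From now on, compute $\mathcal I$ and $j_i$ from $(Z,\mathbf X^\circ)$. For $i\in\mathcal I$, obtain $\mathbf Y^{(i)}$ by redrawing coordinate $j_i$ with input $X^\circ_{j_i}$. For $i\notin\mathcal I$, put $\mathbf Y^{(i)}=\mathbf Y$.

These objects are conditionally independent of $(\mathbf U,\mathbf X)$ given $(Z,\mathbf Y)$. Each $(Z,\mathbf Y^{(i)})$ has the law of $(Z,\mathbf Y)$. With $V_i'=g_i(Z,\mathbf Y^{(i)})$,
$$\sum_i\mathbb P(V_i'\ne V_i)\ge\tau\alpha m/8.\tag{6}$$

*Step 4: comparing two posteriors.* Let $S$ be an independent $\sigma$-random set, with $\sigma\le1/2$. Put
$$G_i=\big(Z,\ S\setminus\{i\},\ (U_k)_{k\notin S\cup\{i\}}\big),\qquad\pi_i(u|\mathbf y)=\mathbb P(U_i=u|G_i,\mathbf Y=\mathbf y).$$
Apply the chain rule to the first term of (4), revealing first the source symbols outside $S$. A divergence from a product law dominates the sum of the marginal divergences. Since each $i$ lies in $S$ with probability $\sigma$,
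$$\sum_i\mathbb E\,D(\pi_i(\cdot|\mathbf Y)\|K_{V_i})\le\eta m/\sigma.\tag{7}$$
Changing one output multiplies any posterior probability by at most $t_0^{-2}$. By Step 3, the law of $(G_i,\mathbf Y^{(i)})$ is therefore at most $t_0^{-2}$ times that of $(G_i,\mathbf Y)$. Hence
$$\sum_i\mathbb E\,D(\pi_i(\cdot|\mathbf Y^{(i)})\|K_{V'_i})\le t_0^{-2}\eta m/\sigma.\tag{8}$$

Let $\hat X_j$ be the best guess of $X_j$ from $(Z,S,(U_k)_{k\notin S},\mathbf Y)$. Lemma 3.1 and the second term of (4) give $\sum_j\mathbb P(\hat X_j\ne X_j)\le C(\eta+\sigma)m$. Let $\hat X_j^{(i)}$ be the same guess computed with $S\setminus\{i\}$. It is a function of $(G_i,U_i,\mathbf Y)$. Conditioning on $i\notin S$, and using each coordinate at most $N$ times, we get
$$\sum_i\mathbb P\big(i\in\mathcal I,\ \hat X^{(i)}_{j_i}\ne X_{j_i}\big)\le2NC(\eta+\sigma)m.\tag{9}$$

Fix $\zeta>0$. Take $\sigma$ small and then $\eta$ smaller. By (6)–(9) and Markov's inequality, there are an index $i$ and a realization of $(G_i,\mathbf Y,\mathbf X^\circ,\mathbf Y^{(i)})$ such that:

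- $V_i=v\ne v'=V_i'$;
- both divergences in (7) and (8) are at most $\zeta$;
- the conditional probability of the error in (9) is at most $\zeta$.

Put $j=j_i$, $y=Y_j$ and $y'=Y_j^{(i)}$. Let $\xi(u)$ be the value of $\hat X_j^{(i)}$ when $U_i=u$. Bayes' rule gives, for every $u$,
$$\frac{\pi_i(u|\mathbf Y^{(i)})}{\pi_i(u|\mathbf Y)}=\chi\,\mathbb E\Big[\frac{T'(y'|X_j)}{T'(y|X_j)}\,\Big|\,G_i,\mathbf Y,U_i=u\Big],$$
where $\chi\in[t_0,1/t_0]$ does not depend on $u$.

For small $\zeta$, every $\pi_i(u|\mathbf Y)$ is bounded below. Given $U_i=u$, we therefore have $X_j=\xi(u)$ except with probability $O(\zeta)$. The identity of Definition III.2 thus holds up to an error that vanishes with $\zeta$ and $\eta$. There are finitely many choices of $(v,v',y,y',\xi)$, and $\chi$ lies in a compact set. For small $\zeta$ and $\eta$, this contradicts the assumption that $K$ is not matched with $T$. ∎

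## Appendix D. The cost of revealing the input

Fix a code and put $W_t=(Y^{t-1},U_{t+1}^n)$, the auxiliary variable of the converse in [1]. The reserve is $L_t=I(U_{t+1}^n;Y^t)$, so $L_0=L_n=0$. The chain rule gives
$$H(Y^t,U_{t+1}^n)-H(Y^{t-1},U_t^n)=H(Y_t|W_t)-H(U_t|W_t),\tag{10}$$
and therefore
$$L_t-L_{t-1}=H(Y_t|Y^{t-1})-H(Y_t|W_t)-H(U)+H(U_t|W_t).\tag{11}$$

Fix a window $\mathcal T=\{a+1,\dots,b\}$ of length $m$. Bold letters now refer to this window, and $Z=Y^a$. Let $S\subseteq\mathcal T$ be $\delta$-random. Obtain $\tilde Y^b$ by replacing the outputs in $S$ with independent uniform symbols. Put
$$\tilde V_t=g_t(\tilde Y^{t-1}),\qquad\Gamma=\#\{t\in\mathcal T:\tilde V_t\ne V_t\}.$$
Then $\tilde{\mathbf Y}$ is the output of the channel $T'=(1-\delta)T+\delta/|\mathcal Y|$.

The likelihood ratio between the two channels on the window has second moment at most $e^{C\delta^2m}$. We take $\delta=\kappa_0\sqrt{\Lambda/m}$, with $\Lambda\in\{1,\log n\}$ and $\kappa_0\le1$ a small constant depending on $T$. By the Cauchy–Schwarz inequality, for every set $\mathcal A$,
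$$\mathbb P\big((U^n,\tilde Y^b)\in\mathcal A\big)\le e^{\Lambda/20}\,\mathbb P\big((U^n,Y^b)\in\mathcal A\big)^{1/2}.\tag{12}$$

Let $(q_v)_{v\in\mathcal V}$ be mixtures of the rows of $T$, and put
$$\gamma=\max_{v,v',y}\log\frac{q_v(y)}{q_{v'}(y)},\qquad s_{1,t}=\mathbb E\,D(\mathbb P_{Y_t|Y^{t-1}}\|q_{V_t}).$$

**Lemma 5.** If $\delta m\ge1$, then for every $\lambda\ge0$,
$$\sum_{t\in\mathcal T}s_{1,t}\ge\delta\sum_{t\in\mathcal T}\Big[\mathbb E\,D(T_{X_t}\|q_{V_t})-C\operatorname{err}(X_t|Z,\tilde{\mathbf Y})\Big]-\gamma\lambda-C\delta m\,\mathbb P(\Gamma>\lambda)^{1/2}-2.$$

*Proof.* Let $\check X_t$ be the best guess of $X_t$ from $(Z,\tilde{\mathbf Y})$. Given $Z$, $S$ and the replacement symbols,
$$\check P(\mathbf Y)=\prod_{t\in\mathcal T\setminus S}q_{\tilde V_t}(Y_t)\prod_{t\in S}T(Y_t|\check X_t)$$
is a probability law in $\mathbf Y$. Indeed, $\tilde V_t$ depends only on earlier outputs outside $S$, and $\check X_t$ only on outputs outside $S$. Put
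$$F=\log\frac{\mathbb P(\mathbf Y|Z)}{\prod_tq_{V_t}(Y_t)},\qquad F'=\log\frac{\mathbb P(\mathbf Y|Z)}{\check P(\mathbf Y)}.$$
Then $\mathbb EF=\sum_{\mathcal T}s_{1,t}$. Both $e^{-F}$ and $e^{-F'}$ have mean at most $1$, so the negative parts of $F$ and $F'$ do too. Moreover,
$$F\ge F'+\sum_{t\in S}\log\frac{T(Y_t|X_t)}{q_{V_t}(Y_t)}-C\sum_{t\in S}\mathbb 1\{\check X_t\ne X_t\}-\gamma\Gamma.$$
The first sum has mean $\delta\sum_t\mathbb E\,D(T_{X_t}\|q_{V_t})$ and $L^2$ norm at most $C\delta m$. Conditioning on $t\in S$ multiplies the law of $(Z,\mathbf X,\tilde{\mathbf Y})$ by a bounded factor. The second sum therefore has mean at most $C\delta\sum_t\operatorname{err}(X_t|Z,\tilde{\mathbf Y})$. Integrating over $\{\Gamma\le\lambda\}$ proves the lemma. ∎

## Appendix E. Proof of Theorem III.3, part 2

Let $\|Q-Q^\circ\|\le\epsilon$, with $\epsilon$ small, and $\Delta(Q)=0$. The constants below are uniform over such targets. Put $q_v(y)=Q(y|v)$ and $K(u|v,x)=Q(u|v,x)$. Then $\gamma\le C\epsilon$ and $|\log(K/K^\circ)|\le C\epsilon$. Define
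$$\Psi(u,x,v)=D(T_x\|q_v)-\log\frac{K(u|v,x)}{P(u)}.$$
The choice $W=X$ shows that $\mathbb E_Q\Psi=I(X;Y|V)-I(U;V,X)\le\Delta(Q)=0$.

Let $Q_t$ be the law of $(U_t,X_t,Y_t,V_t)$, and let $\bar Q=\mathbb EQ^n$. Since $\mathbb E_{\bar Q}\Psi\le C\|\bar Q-Q\|$, it suffices to bound $\mathbb E_{\bar Q}\Psi$ from below.

### A. The reserve is small

Let $\hat X_t$ be the best guess of $X_t$ from $W_t$. Put
$$s_{2,t}=\mathbb E\,D\big(\mathbb P_{U_t|W_t}\|K(\cdot|V_t,\hat X_t)\big),\quad s_{3,t}=I(X_t;Y_t|W_t),\quad s_t=s_{1,t}+s_{2,t}+s_{3,t}.$$
Lemma 3.1 gives $\mathbb P(\hat X_t\ne X_t)\le s_{3,t}/c_1$. By (11), for small $\epsilon$,
$$\mathbb E_{Q_t}\Psi=L_t-L_{t-1}+s_t+\mathbb E\log\frac{K(U_t|V_t,\hat X_t)}{K(U_t|V_t,X_t)}\ \ge\ L_t-L_{t-1}+\frac{s_t}2.\tag{13}$$

We claim that $\|Q_t-Q\|\le C\sqrt{s_t}$. The following identities hold up to $O(\sqrt{s_t})$.

- Pinsker's inequality for $s_{1,t}$ gives $Q_t(v,y)=Q_t(v)q_v(y)$.
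- Linear independence of the rows of $T$ then gives $Q_t(v,x)=Q_t(v)Q(x|v)$.
- The bounds from $s_{2,t}$ and $s_{3,t}$ then give $Q_t(u,x,v)=Q_t(v)Q(u,x|v)$.
- Summing gives $P(u)=\sum_vQ_t(v)Q(u|v)$. Linear independence of the laws $Q(u|v)$ gives $Q_t(v)=Q(v)$.

This proves the claim. Summing (13) and applying the Cauchy–Schwarz inequality, we obtain
$$\sum_ts_t\le2n\,\mathbb E_{\bar Q}\Psi,\qquad\max_tL_t\le C\Big(n\sum_ts_t\Big)^{1/2}.\tag{14}$$

Let $\Lambda=\log n$ if $V$ and $Y$ are independent under $Q$, that is, if $\gamma=0$. Let $\Lambda=1$ otherwise. Suppose that
$$\mathbb E_{\bar Q}\Psi\le\eta(\Lambda/n)^{2/5},$$
with $\eta$ small and $n$ large. Take $m=\lceil n^{4/5}\Lambda^{1/5}\rceil$. By (14), one of $\lfloor n/m\rfloor$ disjoint windows satisfies
$$s:=\sum_{t\in\mathcal T}s_t\le C\eta\sqrt{m\Lambda},\qquad L_a\le C\sqrt\eta\,m,\qquad\sum_{t\in\mathcal T}\|Q_t-Q\|=o(m).\tag{15}$$

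### B. Corruption changes few actions

We show that, for $\lambda\ge\delta m$,
$$\mathbb P(\Gamma>C\lambda)\le Ce^{\Lambda/20}\sqrt{(s+1)/\lambda}.\tag{16}$$

Put $U^+=U_{b+1}^n$ and define
$$\Pi=\mathbb P(\mathbf U|Y^b,U^+),\qquad\hat\Pi=\prod_{t\in\mathcal T}K(U_t|V_t,\hat X_t).$$
Given $(Y^b,U^+)$, the product $\hat\Pi$ is a law in $\mathbf U$, generated backwards in time. Sum (10) over the window and use $H(\mathbf Y|Y^a,U_{a+1}^n)\ge\sum_tH(Y_t|X_t)$. This gives
$$H(\mathbf U|Y^b,U^+)\ge\sum_{t\in\mathcal T}\big[H(U_t|W_t)-s_{3,t}\big].$$
Hence $\mathbb E\log(\Pi/\hat\Pi)\le s$. The negative part of $\log(\Pi/\hat\Pi)$ has mean at most $1$, so $\mathbb P(\hat\Pi<e^{-\lambda}\Pi)\le(s+1)/\lambda$.

Let $\Pi'$ and $\hat\Pi'$ be the same two functions evaluated at $\tilde Y^b$. Inequality (12) bounds the probability that $\hat\Pi'<e^{-\lambda}\Pi'$. We also have $\Pi'\ge e^{-C|S|}\Pi$, and $\mathbb P(|S|>2\lambda)\le1/\lambda$. Outside an event bounded as in (16), therefore,
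$$(\hat\Pi\hat\Pi')^{1/2}\ge e^{-C\lambda}\Pi.$$

Now normalize, for each $t$, the geometric mean of the $t$-th factors of $\hat\Pi$ and $\hat\Pi'$. Their product $\Pi''$ is a law in $\mathbf U$ given $(Y^b,\tilde Y^b,U^+)$. The rows of $K^\circ$ are distinct, so for small $\epsilon$,
$$\Pi''\ge e^{c\Gamma}(\hat\Pi\hat\Pi')^{1/2}.$$
Given $Y^b$, the sequence $\tilde Y^b$ is independent of $U^n$. Hence $\mathbb E[\Pi''/\Pi]\le1$, and $\Pi''\le e^\lambda\Pi$ except with probability $e^{-\lambda}$. These bounds give $c\Gamma\le C\lambda$ and prove (16).

### C. Contradiction

Taking $\lambda=m^{3/4}$ in (16) gives $\mathbb E\Gamma=o(m)$. Consider the defect of $(Z,\mathbf U,\mathbf X,\tilde{\mathbf Y},\tilde{\mathbf V})$ for the kernel $K^\circ$. With $q^\circ$ the output law of $Q^\circ$, we have
$$H(\mathbf U|Z)\ge mH(U)-L_a,\qquad I(\mathbf X;\tilde{\mathbf Y}|Z)\le\sum_{t\in\mathcal T}\mathbb E\,D(T_{X_t}\|q^\circ).\tag{17}$$
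Let $\Psi^\circ$ be the function $\Psi$ of the target $Q^\circ$, so that $\mathbb E_{Q^\circ}\Psi^\circ=0$. By (15) and (17),
$$\mathcal D\le\sum_{t\in\mathcal T}\mathbb E_{Q_t}\Psi^\circ+C\,\mathbb E\Gamma+L_a\le C(\epsilon+\sqrt\eta)m+o(m).$$

Fix $\alpha>0$. For small $\epsilon$ and $\eta$, Lemma 4 gives $\sum_t\operatorname{err}(X_t|Z,\tilde{\mathbf Y})\le\alpha m$. Put $I^\circ=I_{Q^\circ}(X;Y)>0$. By (15), $\sum_t\mathbb E\,D(T_{X_t}\|q_{V_t})\ge mI^\circ/2$.

If $\gamma=0$, apply Lemma 5 with $\lambda=m$. Otherwise, apply it with $\lambda=C\sqrt m$, where (15) and (16) give $\mathbb P(\Gamma>\lambda)\le C\sqrt\eta+o(1)$. In both cases,
$$s\ge\sqrt{m\Lambda}\,\Big[\tfrac12\kappa_0I^\circ-C(\alpha+\epsilon+\eta^{1/4})-o(1)\Big].$$
Choose $\alpha$ small, then $\epsilon$ and $\eta$ small. This contradicts (15) for large $n$. ∎

## Appendix F. Proof of Theorem III.3, part 1

For every $v$, take $q_v=q$, the capacity-achieving output law. Then $\gamma=0$ and $D(T_x\|q)\le\mathsf C=H(U)$ for all $x$. Put
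$$e_t=\mathbb P(V_t\ne U_t),\qquad\bar e=\frac1n\sum_te_t,\qquad\varphi(e)=h_b(e)+e\log|\mathcal U|.$$
We have $\bar e\le\|\mathbb EQ^n-Q\|$. Since $H(Y_t|W_t)\ge H(Y_t|X_t)$, identity (11) and Fano's inequality give
$$L_t-L_{t-1}+s_{1,t}\le\mathbb E\,D(T_{X_t}\|q)-H(U)+H(U_t|V_t)\le\varphi(e_t).$$
By concavity, both $\max_tL_t$ and $\sum_ts_{1,t}$ are at most $n\varphi(\bar e)$.

Suppose that $\bar e\le\eta\,n^{-1/3}(\log n)^{-2/3}$, with $\eta$ small and $n$ large. Take $m=\lceil n^{2/3}(\log n)^{1/3}\rceil$ and $\Lambda=\log n$. Then $n\varphi(\bar e)\le C\eta m$, so some window satisfies
$$\sum_{t\in\mathcal T}s_{1,t}\le C\eta\frac{m^2}n\le C\eta\sqrt{m\log n},\qquad L_a\le C\eta m,\qquad\sum_{t\in\mathcal T}e_t\le Cmn^{-1/3}.\tag{18}$$

By (12) and Jensen's inequality, $\sum_{\mathcal T}\mathbb P(\tilde V_t\ne U_t)=o(m)$. Fano's inequality then gives
$$H(\tilde{\mathbf V}|Z,\mathbf X)\le H(\tilde{\mathbf V}|\mathbf U)=o(m),\qquad I(\mathbf U;\tilde{\mathbf V}|Z)\ge m\mathsf C-C\eta m-o(m).$$
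By data processing,
$$I(\mathbf U;\tilde{\mathbf V}|Z)\le I(\mathbf X;\tilde{\mathbf V}|Z)\le I(\mathbf X;\tilde{\mathbf Y}|Z)\le\sum_{t\in\mathcal T}\mathbb E\,D(T_{X_t}\|q)\le m\mathsf C.$$
Hence $I(\mathbf X;\tilde{\mathbf Y}|Z,\tilde{\mathbf V})\le C\eta m+o(m)$. Lemma 3.2 gives $\sum_t\operatorname{err}(X_t|Z,\tilde{\mathbf Y})\le C\eta m+o(m)$. Lemma 5 with $\lambda=m$ now yields
$$\sum_{t\in\mathcal T}s_{1,t}\ge\kappa_0\sqrt{m\log n}\,\big(\mathsf C-C\eta-o(1)\big).$$
For small $\eta$, this contradicts (18). ∎
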